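# Fibered cusp versus $d$-index theory when the fibre kernels jump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moroianu proved that the Dirac operators of the metrics $x^{2p}g_\Phi$ on a manifold with fibered boundary have isomorphic $L^2$-kernels if the Dirac operators on the boundary fibres are invertible. Later work on such operators assumes that the fibre kernels have constant dimension. We treat families whose kernels jump along a submanifold $Z$ of the base. The $L^2$-kernels are finite-dimensional, and they can differ only through the eigenvalues of an explicit Dirac-type operator on $Z$. The resulting criterion for equality of the indices is sharp. An example shows that, without a hypothesis on the degeneration, one non-invertible fibre can make the $L^2$-kernel infinite-dimensional.

## 1. Introduction

### Setting

Let $\overline X$ be a compact spin manifold of dimension $n$ with interior $X$ and boundary defining function $x$. Its boundary is the total space of a fibration $\varphi:M\to Y$ with closed fibres $F_y$. Let $g_\Phi$ be an exact $\Phi$-metric in the sense of [Mo]: near $M$ it differs from a product metric
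$$g_0=\frac{dx^2}{x^4}+\frac{\varphi^*g_Y}{x^2}+g_F$$
by an element of $xC^\infty(\overline X,S^2({}^\Phi T^*X))$. Let $E\to\overline X$ be a Hermitian bundle with a unitary connection, smooth up to the boundary.

For $p\in\mathbb R$, let $D^p$ be the twisted Dirac operator of $x^{2p}g_\Phi$, and let $\ker D^p$ be its space of $L^2$ solutions. For even $n$, put $\operatorname{ind}D^p=\dim\ker^+D^p-\dim\ker^-D^p$. Write $D^\Phi=D^0$ and $D^d=D^1$. For $p<q$, multiplication by $x^{(p-q)(n-1)/2}$ is an injection
$$\iota_{pq}:\ker D^p\to\ker D^q .$$
Let $D^F_y$ be the twisted Dirac operator on $F_y$.

### Previous results

*Invertible families.* Answering a question of Piazza, Moroianu [Mo] proved that $\iota_{0p}$ is an isomorphism for all $p>0$ if every $D^F_y$ is invertible. Index formulas in this case are given in [Va, LMP].

*Constant rank.* Suppose that $\dim\ker D^F_y$ is constant. Vaillant [Va] proved that $\ker D^d$ is finite-dimensional, decided when $D^d$ is Fredholm, and computed its extended index. Kottke and Rochon [KR] proved, for metrics of product type up to order two, that $D^\Phi$ is Fredholm between suitable weighted spaces away from the critical weights of an indicial family on $Y$. They also proved that elements of its kernel are polyhomogeneous. Related constant-rank theories appear in [HHM, Ko, FHN].

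*Non-constant rank.* Vaillant set arbitrary behaviour of the fibre kernels aside as "too difficult in general". Wittmann [Wn] constructed the eta form of a family in which a simple eigenvalue crosses zero transversally. I know of no earlier finiteness or comparison theorem for $\ker D^p$ when the rank jumps.

Jumps can be forced by topology. If $D^F$ has nonzero spectral flow around a loop in $Y$, then no choice of metric or connection gives constant rank.

### Tame families

Over $M$, the bundle $S=\Sigma X\otimes E$ carries Clifford multiplication $\gamma$ by the outward unit radial vector and $c(\xi)$ by $\xi\in TY$. The vertical Dirac operator $V=(V_y)$ on $S$ anticommutes with both, and $V_y$ is a direct sum of copies of $\pm D^F_y$. The bundle $y\mapsto L^2(F_y,S)$ has the usual unitary Clifford connection $\nabla$, for which $\gamma$ is parallel [BC].

We call the family **tame** if
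$$Z=\{y\in Y:\ker V_y\neq0\}$$
is a finite disjoint union of closed connected submanifolds, each satisfying (T1) and (T2) below. We also write $Z$ for a single component, $N$ for its normal bundle and $k$ for its codimension.

> **(T1)** The dimension of $\ker V_z$ is constant on $Z$. For some integer $\ell\ge1$, the eigenvalues of $V_y$ that tend to $0$ as $y\to Z$ are comparable in absolute value to $\operatorname{dist}(y,Z)^\ell$.

The corresponding eigenspaces form a smooth bundle $\mathcal K$ near $Z$. Its orthogonal projection $\Pi$ is a spectral projection of $V^2$, so it commutes with $\gamma$ and $c(\xi)$. Identify $\mathcal K_{\exp_z\nu}$ with $\mathcal K_z$, for $\nu\in N_z$, by radial parallel transport for $\Pi\nabla\Pi$. Then
$$V|_{\mathcal K}=v_z(\nu)+v'_z(\nu)+O(|\nu|^{\ell+2}),\tag{1}$$
where $v_z$ and $v'_z$ are homogeneous polynomials of degrees $\ell$ and $\ell+1$, and $v_z(\nu)$ is invertible for $\nu\ne0$. Let $(e_\alpha)$ be an orthonormal basis of $N_z$.

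> **(T2)** The kernel $\mathcal G_z$ of $L_z=\sum_\alpha c(e_\alpha)\partial_{w_\alpha}+v_z(w)$ on $L^2(N_z,\mathcal K_z)$ has constant dimension on $Z$.

Invertible families are tame, with $Z=\emptyset$ and $\mathcal G=0$. Constant-rank families are tame, with $k=0$ and $\mathcal G=\ker V$; we then take $\ell=1$.

In Section 2 we define an explicit Dirac-type operator $\mathcal A$ on the bundle $\mathcal G\to Z$. We call its eigenvalues the **indicial roots**. For $a\in\mathbb R$, let $m(a)$ be the total algebraic multiplicity of the roots with real part $a$. For even $n$, the operator $\mathcal A$ preserves chirality, and $m=m^++m^-$. Put
$$\delta_p=\frac{1-p}{2}.$$

### New results

**Theorem A.** *Suppose that the family is tame.*

1. *$\ker D^p$ is finite-dimensional for every $p\in\mathbb R$.*
2. *There are integers $j(a)\geq0$, for $a\in\mathbb R$, such that for all $p<q$*
$$\dim\operatorname{coker}\iota_{pq}=\sum_{\delta_q<a\le\delta_p}j(a),\qquad j(a)+j(-a)=m(a).$$
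*For even $n$, the same holds in each chirality, with $j^\pm(a)+j^\mp(-a)=m^\pm(a)$. In particular, $\iota_{pq}$ is an isomorphism if no indicial root has real part in $(\delta_q,\delta_p]$.*
3. *$D^d$ is Fredholm if and only if $m(0)=0$.*
4. *The maps $\iota_{pq}$ are all isomorphisms if and only if $\mathcal G=0$.*

Moroianu's theorem is the case $Z=\emptyset$. The case $k=0$ is essentially contained in the constant-rank theory above. The new case is $k>0$.

**Theorem B (sharpness).** *Let the family be tame, $n$ even, $X$ connected and $p<q$. Put $m^\pm_{pq}=\sum_{\delta_q<a\le\delta_p}m^\pm(a)$. Then*
$$-m^-_{pq}\le\operatorname{ind}D^q-\operatorname{ind}D^p\le m^+_{pq},$$
*and each bound is attained after modifying $(X,g_\Phi,E,\nabla^E)$ in a compact set. Hence $\operatorname{ind}D^\Phi=\operatorname{ind}D^d$ for all data with the given end if and only if no indicial root has real part in $(0,\frac12]$.*

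**Theorem C (some hypothesis is needed).** *On flat $\mathbb R^2\times T^2$, with $Y=S^1$, there is a line bundle with a unitary connection, smooth up to the boundary, such that $D^F_y$ is invertible for all but one $y$ and $\dim\ker D^p=\infty$ for all $p\geq0$.*

The next two propositions show how to check tameness and how to compute the roots. Call the family *transversal* if, for each $y$, compressing $\nabla_\xi D^F$ to $\ker D^F_y$ maps $T_yY$ onto the Hermitian endomorphisms of $\ker D^F_y$ (onto the odd ones, if $\dim F$ is even).

**Proposition D.**

1. *(T2) follows from (T1) if $\dim Z=0$, or if $k\le1$, or if $\ell=1$ and $v_z(w)^2$ is scalar. If $k=1$ and $\ell$ is even, then $\mathcal G=0$.*
2. *If $\dim Y\le3$, every transversal family is tame.*
3. *Suppose that the fibres are circles, and that $\dim Y\le3$ or $\operatorname{rk}E=1$. Then the family is tame for an open dense set of connections on $E$.*

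By part 1, Moroianu's conclusion holds unchanged when the eigenvalues vanish to even order along hypersurfaces as in (T1), although $D^\Phi$ is then not fully elliptic.

**Proposition E.** *Let $Y$ be spin and $\dim F$ odd, and let $g_\Phi$ and $\nabla^E$ be products up to $O(x^2)$. Suppose that along $Z$ the kernel of $D^F$ is a line bundle $\mathcal L$ and the corresponding eigenvalue crosses zero transversally. Then the indicial roots are the numbers $\pm\mu$, where $\mu$ runs over the spectrum of the Dirac operator of the hypersurface $Z$ twisted by $\mathcal L$ with its projected connection.*

**Example.** Take flat $\mathbb R^3\times(\mathbb R/2\pi\mathbb Z)$ with the periodic spin structure and the connection $d+ia(y)\,d\theta$ near infinity. Assume that all integers are regular values of $a:S^2\to\mathbb R$. Then $Z=a^{-1}(\mathbb Z)$ is a union of circles with the bounding spin structure, and $\mathcal L$ has a parallel trivialization. A circle of length $l$ contributes the odd multiples of $\pi/l$. Thus $\ker D^\Phi\cong\ker D^d$ if every circle is shorter than $2\pi$. By Theorem B, this threshold is sharp among manifolds with such an end.

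We compare the kernels and indices; we do not give a local formula for an individual index.

The localization at $Z$ follows ideas of Jackiw–Rebbi [JR], Witten [Wi] and Bismut–Lebeau [BL]; see [PR, Ma] for Dirac operators on closed manifolds. Here the large parameter is the radial variable itself, which the operator also differentiates.

## 2. The indicial operator

### Reduction to a cylinder

Write $r=1/x=e^t$ and $h=\dim Y$. Fix a smooth positive measure on $X$ that equals $dt\,d\mathrm{vol}_M$ on the end, where $M$ has the metric $\varphi^*g_Y+g_F$. Norms on $X$ refer to this measure. Let $\Omega^2$ be the density of $d\mathrm{vol}_{g_\Phi}$ with respect to it, so that $\Omega\in r^{(h+1)/2}(1+xC^\infty(\overline X))$ on the end. Put
$$P=\Omega\,x^{-1/2}D^\Phi x^{-1/2}\,\Omega^{-1},\qquad\|u\|_\delta=\|e^{\delta t}u\|_{L^2}.$$
Let $L^2_\delta$ be the corresponding space, and put $K_\delta=\{u\in L^2_\delta:Pu=0\}$.

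Conformal covariance gives $D^p=x^{-p(n+1)/2}D^\Phi x^{p(n-1)/2}$. Hence $P$ is formally self-adjoint and unitarily equivalent to $D^d$. Moreover, $\psi\mapsto\Omega x^{1/2}x^{p(n-1)/2}\psi$ identifies
$$\ker D^p\cong K_{\delta_p},\tag{2}$$
and $\iota_{pq}$ becomes the inclusion $K_{\delta_p}\subset K_{\delta_q}$.

Let $D_H=\sum_a c(e_a)\nabla_{e_a}$, where $(e_a)$ is an orthonormal frame of $Y$. This operator is formally self-adjoint and anticommutes with $\gamma$.

**Lemma 1.** *On the end,*
$$P=\gamma\partial_t+A_t+W+r^{-1}R,\qquad A_t=D_H+rV.$$
*Here $W$ is a $t$-independent vertical differential operator of order at most one. The operator $R$ has order at most one on the cylinder, and its coefficients are bounded with all derivatives. If the metric and connection are products up to $O(x^2)$, then $W=0$.*

*Proof.* First take $g_0$ and a connection pulled back from $M$. The end is then a Riemannian submersion over the cone $dr^2+r^2g_Y$. By the submersion formula [BC, §4], the Dirac operator is
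$$\gamma\Big(\partial_r+\frac h{2r}\Big)+r^{-1}D_H+V+r^{-2}C,$$
where the endomorphism $C$ comes from the curvature of the horizontal distribution. This gives the claim with $W=0$.

In general, identify the spinor bundles using the positive square root of $g_0^{-1}g_\Phi$. The multiples of $x$ form an ideal in the Lie algebra of $\Phi$-vector fields. So, as in [Mo], Koszul's formula shows that the Dirac operator changes by an element of $x\operatorname{Diff}^1_\Phi$. The same is true for the change of connection and for conjugation by a function in $1+xC^\infty$. Thus $P$ changes by an element of $\operatorname{Diff}^1_\Phi$.

This space is locally spanned over $C^\infty(\overline X)$ by $1$, the vertical derivatives, $x\partial_y$ and $x\partial_t$. Its elements therefore have the form $W+r^{-1}R$. Perturbations of order $x^2$ contribute only to $R$. ∎

By ellipticity, every vertical operator $Q$ of order at most one satisfies $\|Qu\|\le C(\|Vu\|+\|u\|)$. This applies to $W$, to the curvature of $\nabla$, and to
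$$\Gamma=D_HV+VD_H=\sum_a c(e_a)(\nabla_{e_a}V).$$
The Lichnerowicz formula for $D_H$ therefore gives, on $M$,
$$\|A_tu\|^2=\|\nabla u\|^2+r^2\|Vu\|^2+r\langle\Gamma u,u\rangle+O\big((\|Vu\|+\|u\|)\|u\|\big).\tag{3}$$

### The normal model

From here through Section 5 the family is tame. Let $\mathcal B\subset L^2(N_z,\mathcal K_z)$ be the space with norm $\|g\|_{\mathcal B}=\|\partial_wg\|+\|\langle w\rangle^\ell g\|$. A *Schwartz section* is a smooth section $g(z,w)\in\mathcal K_z$ over $N$ that decays rapidly in $w$ with all derivatives.

**Lemma 2.** *The spaces $\mathcal G_z$ form a smooth vector bundle whose smooth sections are Schwartz. If $\Pi_0$ is the orthogonal projection onto $\mathcal G$, then, uniformly in $z$,*
$$\|g\|_{\mathcal B}\le C(\|L_zg\|+\|\Pi_0g\|).\tag{4}$$
*The inverse $L^{-1}$ on $\mathcal G^\perp$ preserves Schwartz sections.*

*Proof.* Since $v$ anticommutes with the $c(e_\alpha)$, compactly supported $g$ satisfy
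$$\|L_zg\|^2=\|\partial_wg\|^2+\|vg\|^2+\Big\langle\sum_\alpha c(e_\alpha)(\partial_\alpha v)g,g\Big\rangle.\tag{5}$$
We have $|v(w)s|\ge C^{-1}|w|^\ell|s|$ and $|\partial v|\le C|w|^{\ell-1}$. So the graph norm of $L_z$ is equivalent to $\|\cdot\|_{\mathcal B}$. By cutting off and mollifying, $L_z$ is self-adjoint and its maximal domain is $\mathcal B$, which embeds compactly in $L^2$.

Thus $L_z:\mathcal B\to L^2$ is a smooth Fredholm family with kernels of constant dimension. This gives (4) and the smooth dependence of $\Pi_0$ and $L^{-1}$ on $z$.

Suppose that $g\in L^2$ and that $Lg$ is Schwartz. The identity $L(w_\alpha g)=w_\alpha Lg+c(e_\alpha)g$ shows inductively that all polynomial multiples of $g$ lie in $\mathcal B$. The identity $L(\partial g)=\partial(Lg)-[\partial,L]g$ then gives the same for all $w$-derivatives. For a smooth family it also applies to the $z$-derivatives. ∎

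Let $(e_i)$ be an orthonormal frame of $Z$, and let $e_i^H$ be its horizontal lift to $N$ for the normal connection. Using the pullback of the connection on $\mathcal K|_Z$, define on Schwartz sections
$$L'=\sum_i c(e_i)\nabla_{e_i^H}+v'(w)+\frac{\gamma}{\ell+1}\Big(w\cdot\partial_w+\frac k2\Big)+(\Pi W\Pi)|_Z .$$
The maps $\gamma$ and $c(e_i)$ anticommute with $L$, so they commute with $\Pi_0$. The **indicial operator** is
$$\mathcal A=-\gamma\,\Pi_0L'\Pi_0\quad\text{on }C^\infty(Z,\mathcal G).$$
We also put $I=\gamma(\partial_t+\mathcal A)=\gamma\partial_t+\Pi_0L'\Pi_0$.

The operator $\mathcal A$ differs from a self-adjoint Dirac-type operator by an endomorphism. Its spectrum is therefore discrete and lies in a horizontal strip. So each $m(a)$ is finite, and $\Lambda=\{a:m(a)>0\}$ is closed and discrete.

Let $H^1_\delta=e^{-\delta t}H^1$, where $H^1$ is defined by the product metric on the cylinder in question. Let $\mathcal E(\delta,\delta')$ be the space of solutions $e^{-t\mathcal A}\xi$ of $If=0$, where $\xi$ lies in the sum of the generalized eigenspaces with $\delta<\operatorname{Re}\mu<\delta'$. We use two standard facts on $\mathbb R\times Z$, proved by Fourier transform in $t$ and a contour shift [LM].

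- **(F1)** If $\delta\notin\Lambda$, then $I:H^1_\delta\to L^2_\delta$ is an isomorphism.
- **(F2)** If $\delta<\delta'$ lie outside $\Lambda$ and $g\in L^2_\delta\cap L^2_{\delta'}$, then the solutions of $If=g$ in $H^1_\delta$ and $H^1_{\delta'}$ differ by an element of $\mathcal E(\delta,\delta')$.

## 3. Estimates on the end

Choose disjoint tubes of radius $\rho$ around the components of $Z$; the number $\rho$ will be fixed in Lemma 4. On each tube, let $\chi(|\nu|)$ be a compactly supported cutoff equal to $1$ near $Z$. Write $d\mathrm{vol}_Y=\theta\,d\nu\,dz$, so that $\theta=1+O(|\nu|)$. Put
$$\epsilon=r^{-1/(\ell+1)},\qquad(\mathcal Tg)(t,\exp_z\nu)=\chi\,\epsilon^{-k/2}g(t,z,\nu/\epsilon).$$
All constructions are summed over the components. Let $\kappa$ be the least of the numbers $1/(\ell+1)$, with $\kappa=1/2$ if $Z=\emptyset$. Then $\epsilon\le r^{-\kappa}$.

Let $J_0$ be the restriction of $\mathcal T$ to sections of $\mathcal G$. By Lemma 2, $J_0^*J_0$ is an endomorphism of $\mathcal G$ equal to $1+O(\epsilon)$ with all derivatives. For large $t$ we obtain an isometry
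$$J=J_0(J_0^*J_0)^{-1/2}:L^2(Z,\mathcal G)\to L^2(M,S).$$

A *profile operator* is an operator of the form
$$(\Psi f)(t,\exp_z\nu)=\epsilon^{-k/2}\,\Psi(t,z,\nu/\epsilon)f(t,z).$$
Here $\Psi(t,z,w)$ maps $\mathcal G_z$ to smooth sections on the fibre and is supported where $\epsilon|w|\in\operatorname{supp}\chi$. In local trivializations it is required to decay rapidly in $w$ with all derivatives, uniformly in $t$. For example, $J$ is a profile operator.

A profile operator and its formal adjoint are bounded on every $L^2_\delta$, by Cauchy–Schwarz in $\nu$. The adjoint is also bounded on $H^1_\delta$. To see this, differentiate its defining integral in $t$ or $z$ at fixed $\nu$; the differentiated kernel is again a profile.

**Lemma 3.** *There are finitely many profile operators $\Psi,\Psi_i$ and $t$-independent differential operators $Q_i$ of order at most one on $\mathbb R\times Z$ such that*
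$$PJ=JI+\Psi+\epsilon\sum_i\Psi_iQ_i,\qquad J^*\Psi=O(\epsilon).\tag{6}$$

*Proof.* Put $\Theta=(1-\Pi)(D_H+W)\Pi$. Since $\Pi$ commutes with Clifford multiplication by $TY$, $\Theta$ is a bundle map from $\mathcal K$ to smooth fibre sections orthogonal to $\mathcal K$.

Extend $e_i$ and $e_\alpha$ by radial parallel transport. Their Clifford matrices are then independent of $\nu$. The connection on $\mathcal K$ is the pullback connection plus $O(|\nu|)$. The Jacobi equation gives
$$e_\alpha=\partial_{\nu_\alpha}+O(|\nu|^2),\qquad e_i=e_i^H+\sum_jO(|\nu|)\,e_j^H+O(|\nu|^2).$$

Now substitute $\nu=\epsilon w$. By (1),
$$rV|_{\mathcal K}=\epsilon^{-1}v(w)+v'(w)+\epsilon\,O(|w|^{\ell+2}).$$
The derivative $\partial_t$ becomes $\partial_t+\frac1{\ell+1}(w\cdot\partial_w+\frac k2)$. We also have $d\chi=O(|\nu|)$ and $r^{-1}\partial_\nu=\epsilon^\ell\partial_w$. Hence
$$P\mathcal Tg=\mathcal T\big(\epsilon^{-1}L+\gamma\partial_t+L'\big)g+\Theta\mathcal Tg+\epsilon\cdot\epsilon^{-k/2}(\mathcal Rg)(t,z,\nu/\epsilon).\tag{7}$$
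Here $\mathcal R$ is a first-order operator in $(t,z,w)$, supported over $\operatorname{supp}\chi$. Its coefficients and their derivatives grow at most polynomially in $w$, uniformly in $t$.

Apply (7) to $g=(J_0^*J_0)^{-1/2}f$, which is annihilated by $L$. This gives the first formula in (6), with
$$\Psi=\mathcal T(1-\Pi_0)L'\Pi_0+\Theta J_0 .$$
This is a profile operator: $(1-\Pi_0)L'\Pi_0$ has order zero on $Z$, because $c(e_i)$ commutes with $\Pi_0$. Finally, $J^*\Theta=0$, and $J^*\mathcal T(1-\Pi_0)L'\Pi_0=O(\epsilon)$ because $\chi^2\theta=1+O(|\nu|)$. ∎

**Lemma 4.** *If $\rho$ is small enough, then for all large $t$ and all $u\in C^\infty(M,S)$ with $J^*u=0$,*
$$\|\nabla u\|+r\|Vu\|+r^\kappa\|u\|\le C\|A_tu\|.\tag{8}$$

*Proof.* On one tube put $u'=\chi\Pi u=\epsilon^{-k/2}g(z,\nu/\epsilon)$. If $k=0$, then $u'=0$. Otherwise we have $\theta=1+O(\rho)$ and
$$|\nabla u'|^2\ge(1-C\rho)|\partial_\nu u'|^2-C|u'|^2,$$
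$$V|_{\mathcal K}=v(\nu)+O(\rho|\nu|^\ell),\qquad\Pi\Gamma\Pi=\sum_\alpha c(e_\alpha)\partial_\alpha v(\nu)+O(\rho|\nu|^{\ell-1}),$$
with constants independent of $\rho$. The first inequality follows by projecting $\nabla u'$ to $\mathcal K$ and discarding the tangential derivatives.

Insert these in (3), use $r=\epsilon^{-\ell-1}$, and compare with (5). We get
$$\epsilon^2\|A_tu'\|^2\ge\int_Z\Big(\|L_zg\|^2-C(\rho+\epsilon^2)\|g\|_{\mathcal B}^2\Big)dz .$$
The condition $J^*u=0$ says that $\Pi_0(\theta g)=0$, so $\|\Pi_0g\|\le C\rho\|g\|$. By (4), for a fixed small $\rho$ and all large $t$,
$$\epsilon^{-2}\int_Z\|g\|^2_{\mathcal B}\,dz\le C\|A_tu'\|^2 .$$
The left side controls $\epsilon^{-2}\|u'\|^2$, $r^2\|Vu'\|^2$ and $r|\langle\Gamma u',u'\rangle|$. By (3), we also get $\|\nabla u'\|\le C\|A_tu'\|$. So (8) holds for $u'$.

Let $u''=u-\sum\chi\Pi u$, summed over the tubes. Near $Z$ it takes values in $\mathcal K^\perp$, and away from $Z$ the family $V$ is invertible. Thus $\|u''\|\le C\|Vu''\|$. For large $t$, (3) gives
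$$\|A_tu''\|^2\ge\|\nabla u''\|^2+\tfrac12r^2\|Vu''\|^2,$$
so (8) holds for $u''$.

The commutator $[A_t,\chi\Pi]=[D_H,\chi\Pi]$ is bounded and independent of $t$. Adding the estimates therefore gives (8) with an extra term $C\|u\|$ on the right. For large $t$ it is absorbed by $r^\kappa\|u\|$. ∎

For a section $u$ on the end, write
$$f=J^*u,\qquad u^\perp=u-Jf,\qquad[u^\perp]_\delta=\|u^\perp\|_{H^1_\delta}+\|u^\perp\|_{\delta+\kappa}.$$
Let $\mathcal D_\delta=\{u\in L^2_\delta:Pu\in L^2_\delta\}$, with the graph norm. Compactly supported smooth sections are dense in it. This follows from interior regularity and the uniform boundedness of the commutators of $P$ with translates of a cutoff in $t$.

**Proposition 5.** *Let $\delta\notin\Lambda$. For large $T$, every $u\in\mathcal D_\delta$ supported in $\{t>T\}$ satisfies*
$$\|f\|_{H^1_\delta}+[u^\perp]_\delta+\|J^*Pu-If\|_{\delta+\kappa}\le C\|Pu\|_\delta.\tag{9}$$

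*Proof.* By density we may assume that $u\in C_c^\infty$. The constants below are independent of large $T$. Since $\gamma$ anticommutes with $A_t$ and $\partial_tA_t=rV$,
$$\|(\gamma\partial_t+A_t)u^\perp\|^2=\|\partial_tu^\perp\|^2+\|A_tu^\perp\|^2+\langle\gamma\,rVu^\perp,u^\perp\rangle .$$
By (8), the last term has absolute value at most $Ce^{-\kappa T}\|A_tu^\perp\|^2$. Also by (8),
$$\|(W+r^{-1}R)u^\perp\|\le Ce^{-\kappa T}\big(\|\partial_tu^\perp\|+\|A_tu^\perp\|\big).$$
Hence $[u^\perp]_0\le C\|Pu^\perp\|_0$. Apply this to $e^{\delta t}u^\perp$ and absorb the bounded commutator term. Together with (6), this gives
$$[u^\perp]_\delta\le C\|Pu^\perp\|_\delta\le C\big(\|Pu\|_\delta+\|f\|_{H^1_\delta}\big).\tag{10}$$

Since $P$ is formally self-adjoint, $J^*P=(PJ)^*$. Using (6), its adjoint, and $J^*u^\perp=0$, we find
$$J^*Pu-If=J^*\Psi f+\epsilon\sum_iJ^*\Psi_iQ_if+\Psi^*u^\perp+\sum_iQ_i^*\Psi_i^*(\epsilon u^\perp).$$
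Therefore
$$\|J^*Pu-If\|_{\delta+\kappa}\le C\big(\|f\|_{H^1_\delta}+[u^\perp]_\delta\big).\tag{11}$$

On $\{t>T\}$ we have $\|\cdot\|_\delta\le e^{-\kappa T}\|\cdot\|_{\delta+\kappa}$. So (F1), (11) and (10) give
$$\|f\|_{H^1_\delta}\le C\|If\|_\delta\le C\|Pu\|_\delta+Ce^{-\kappa T}\|f\|_{H^1_\delta}.$$
Absorb the last term, and then apply (10) and (11). ∎

## 4. Proof of Theorem A

**Step 1: the Fredholm property.** For $\delta\notin\Lambda$, estimate (9) and a cutoff give
$$\|u\|_\delta\le C\big(\|Pu\|_\delta+\|u\|_{L^2(t\le T+2)}\big),\qquad u\in\mathcal D_\delta .$$
By interior regularity and Rellich's lemma, $P:\mathcal D_\delta\to L^2_\delta$ has finite-dimensional kernel and closed range. The spaces $K_\delta$ decrease as $\delta$ increases, so all of them are finite-dimensional. This proves part 1.

The annihilator of the range is $K_{-\delta}$. Thus, for $\delta\notin\Lambda$, the operator is Fredholm and
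$$P\mathcal D_\delta=\{g\in L^2_\delta:g\perp K_{-\delta}\}.\tag{12}$$

**Step 2: asymptotics.** Let $\delta<\delta'\le\delta+\kappa$, both outside $\Lambda$. Put $\mathcal D_{\delta,\delta'}=\{u\in L^2_\delta:Pu\in L^2_{\delta'}\}$. We claim that each $u\in\mathcal D_{\delta,\delta'}$ has a unique $f_0\in\mathcal E(\delta,\delta')$ with
$$u-Jf_0\in L^2_{\delta'}\quad\text{near infinity},\tag{13}$$
and that $u\mapsto f_0$ induces an isomorphism
$$\mathcal D_{\delta,\delta'}/\mathcal D_{\delta'}\cong\mathcal E(\delta,\delta').\tag{14}$$

Cut $u$ off so that it is supported in $\{t>T\}$. By (9), we have $u^\perp\in L^2_{\delta'}$, $f\in H^1_\delta$ and $If\in L^2_{\delta'}$. Now (F2) provides $f_0$. It is unique because $J$ is an isometry and no nonzero element of $\mathcal E(\delta,\delta')$ lies in $L^2_{\delta'}$ near infinity. The kernel of $u\mapsto f_0$ is $\mathcal D_{\delta'}$.

For surjectivity, let $f_0\in\mathcal E(\delta,\delta')$. Since $If_0=0$, the Schwartz section $g=(\gamma\partial_t+L')f_0$ satisfies $\Pi_0g=0$. Near infinity define
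$$u=\mathcal T\big(f_0-\epsilon L^{-1}g\big)-r^{-1}V^{-1}\Theta\mathcal Tf_0,$$
where $V^{-1}$ is the inverse on $\mathcal K^\perp$. Both $f_0$ and $L^{-1}g$ are finite sums of Schwartz sections multiplied by $t^ie^{-\mu t}$ with $\operatorname{Re}\mu>\delta$. Modulo $L^2_{\delta+\kappa}$, formula (7) gives
$$P\mathcal Tf_0\equiv\mathcal Tg+\Theta\mathcal Tf_0,\qquad P\mathcal T(\epsilon L^{-1}g)\equiv\mathcal Tg .$$
Also
$$P\big(r^{-1}V^{-1}\Theta\mathcal Tf_0\big)\equiv\Theta\mathcal Tf_0 .$$
Indeed, $P-rV$ is a first-order operator with bounded coefficients, a derivative costs at most $\epsilon^{-1}$, and $r^{-1}\epsilon^{-1}=\epsilon^\ell$. So $Pu\in L^2_{\delta+\kappa}$, and $u$ satisfies (13). Extending $u$ by a cutoff proves (14).

**Step 3: counting.** There is an exact sequence
$$0\to K_\delta/K_{\delta'}\to\mathcal D_{\delta,\delta'}/\mathcal D_{\delta'}\xrightarrow{\,P\,}P\mathcal D_{\delta,\delta'}/P\mathcal D_{\delta'}\to0 .$$
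By (12), the spaces $P\mathcal D_{\delta,\delta'}$ and $P\mathcal D_{\delta'}$ are the annihilators in $L^2_{\delta'}$ of $K_{-\delta}$ and $K_{-\delta'}$, respectively. So (14) gives
$$\dim K_\delta/K_{\delta'}+\dim K_{-\delta'}/K_{-\delta}=\sum_{\delta<a<\delta'}m(a).\tag{15}$$
In particular, $K_\delta$ is locally constant outside $\Lambda$. Define $j(a)=\dim K_{a-\eta}/K_{a+\eta}$ for small $\eta>0$. Then (15) says that $j(a)+j(-a)=m(a)$.

If $u\in K_a$, its leading term $f_0\in\mathcal E(a-\eta,a+\eta)$ lies in $L^2_a$ near infinity, by (13). A nonzero sum of terms $t^ie^{-\mu t}\xi$ with $\operatorname{Re}\mu=a$ cannot do so. Hence $f_0=0$, and $K_a=K_{a+\eta}$. Together with (2), this proves the formula in part 2.

For even $n$, the operators $P$ and $I$ are odd, while $J$ and $\mathcal A$ are even. The same argument in one chirality gives $j^\pm(a)+j^\mp(-a)=m^\pm(a)$.

**Step 4: parts 3 and 4.** If $m(0)=0$, then $D^d$ is Fredholm by Step 1. Conversely, suppose that the self-adjoint operator $P$ is Fredholm on $\mathcal D_0$. The difference $e^{-\eta t}Pe^{\eta t}-P$ is bounded with norm $O(\eta)$. So $P$ has index zero on $\mathcal D_{-\eta}$ for small $\eta>0$. By (12), that index is $j(0)=m(0)/2$. This proves part 3.

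By part 2, all the $\iota_{pq}$ are isomorphisms exactly when $\mathcal A$ has no eigenvalues. Keldysh's theorem [GK, Ch. V, §10] states that a bounded perturbation of a self-adjoint operator with resolvent in a Schatten class has a complete system of generalized eigenvectors. It applies to $\mathcal A$, so $\mathcal A$ has no eigenvalues exactly when $\mathcal G=0$. ∎

## 5. Proof of Theorem B

The inequalities follow from $0\le j^\pm\le m^\pm$. To attain them we need a vanishing lemma. Its first step is the usual variation argument for generic vanishing in dimensions two and four, as in [An]. An induction with oscillating connections extends it to all even dimensions.

Fix a small coordinate ball $U\subset X$. Changing $x$ and the reference measure on a compact set does not affect the dimensions of the kernels. So we may assume that $x=\Omega=1$ on $U$.

**Lemma 6.** *Let $n$ be even, $X$ connected and $\delta\notin\Lambda$. After changing $\nabla^E$ inside $U$, either $K^+_\delta=0$ or $K^-_{-\delta}=0$.*

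*Proof.* By Theorem A(2), also $-\delta\notin\Lambda$. Consider the connections $\nabla^E+\alpha$ with $\alpha\in C_c^\infty(U,T^*X\otimes\mathfrak u(E))$. The Fredholm index $\dim K^+_\delta-\dim K^-_{-\delta}$ is independent of $\alpha$. Call $\alpha$ *minimal* if it minimizes the two dimensions.

Let $\alpha$ be minimal and let $\beta$ be another such form. By upper semicontinuity, $\alpha+s\beta$ is minimal for small $s$. Hence any $\psi^+\in K^+_\delta$ and $\psi^-\in K^-_{-\delta}$ extend to smooth families of solutions. Their derivatives at $s=0$ satisfy
$$P\dot\psi^\pm=-c(\beta)\psi^\pm.\tag{16}$$

Fix an orthonormal frame $e_1,\dots,e_n$ on $U$. Let $\omega$ be a product of an odd number of distinct $c(e_i)$. We claim that
$$\langle\omega\zeta\psi^+,\psi^-\rangle=0\quad\text{pointwise on }U\tag{17}$$
for all minimal $\alpha$, all such $\psi^\pm$, and all smooth sections $\zeta$ of $\mathfrak u(E)$.

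Pairing the equation for $\dot\psi^+$ with $\psi^-$ gives $\int\langle c(\beta)\psi^+,\psi^-\rangle=0$ for every $\beta$. This proves (17) when $\omega$ has one factor.

Suppose that (17) holds for $\omega$. Differentiating it in $s$ gives
$$\langle\omega\zeta\dot\psi^+,\psi^-\rangle+\langle\omega\zeta\psi^+,\dot\psi^-\rangle=0.\tag{18}$$
By (17), this remains true if kernel elements are added to $\dot\psi^\pm$.

Take $\beta=i\cos(\lambda\phi)\,\eta$, where $\eta$ is a real compactly supported one-form on $U$ and $\phi$ is a real function with $d\phi\neq0$. Put $\tau=c(d\phi)^{-1}c(\eta)$. By (16),
$$P\big(\lambda\dot\psi^\pm+i\sin(\lambda\phi)\tau\psi^\pm\big)=i\sin(\lambda\phi)\,P(\tau\psi^\pm).$$
The right side has fixed compact support and tends weakly to zero as $\lambda\to\infty$. By the Fredholm property and Rellich's lemma, we can add kernel elements to $\dot\psi^\pm$ so that
$$\lambda\dot\psi^\pm+i\sin(\lambda\phi)\tau\psi^\pm\to0\quad\text{in }L^2(U).$$
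Multiply (18) by $\lambda\sin(\lambda\phi)$ and pass to the limit in distributions. Since $\sin^2(\lambda\phi)\rightharpoonup\frac12$, we obtain
$$\langle(\omega\tau-\tau^*\omega)\zeta\psi^+,\psi^-\rangle=0 .$$
At any given point we can arrange that $\tau=c(e_i)c(e_j)$, where $i\ne j$ are any two indices not occurring in $\omega$. Then $\omega\tau-\tau^*\omega=2\omega\tau$. This proves (17) by induction.

The endomorphisms $\omega\zeta$ span $\operatorname{Hom}(S^+,S^-)$ over $\mathbb C$. So $|\psi^+|\,|\psi^-|=0$ on $U$. By unique continuation for Dirac operators, one of $\psi^\pm$ vanishes identically. ∎

Now choose $b\notin\Lambda$ with $b>\max(|\delta_p|,|\delta_q|)$. For any integer $d$, the torus $T^n=(T^2)^{n/2}$ carries a line bundle of multidegree $(d,1,\dots,1)$, whose Dirac index is $d$. Add a trivial bundle to match the rank of $E$, and form the connected sum with $X$ inside $U$.

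We use the relative index theorem [BB, Theorem 1.21]: if two Fredholm Dirac-type operators on complete manifolds agree outside compact sets, then their indices differ by the difference of the integrals of their index densities over those sets. Apply it to the chiral part of $e^{bt}D^de^{-bt}$. It shows that the connected sum changes $\dim K^+_b-\dim K^-_{-b}$ by $d$.

Choose $d$ so that this index is nonnegative. By Lemma 6 we may then assume that $K^-_{-b}=0$. For $|a|<b$ it follows that $j^-(a)=0$, and so $j^+(a)=m^+(a)$. The upper bound is attained. Exchanging the chiralities gives the lower bound. ∎

## 6. Proofs of Propositions D and E

**Proof of Proposition D.** (1) The cases $\dim Z=0$ and $k=0$ are immediate.

Let $k=1$, with unit normal $e$. The endomorphism $H=c(e)v(e)$ is self-adjoint and invertible, and it anticommutes with $c(e)$. So exactly half of its eigenvalues are negative. The solutions of $Lg=0$ are
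$$g(w)=\exp\Big(\frac{w^{\ell+1}}{\ell+1}H\Big)s .$$
Thus $\dim\mathcal G_z=\frac12\operatorname{rk}\mathcal K$ for odd $\ell$, and $\mathcal G_z=0$ for even $\ell$.

If $\ell=1$ and $v(w)^2$ is scalar, diagonalize this quadratic form. Then $v(w)=\sum\lambda_\alpha w_\alpha\sigma_\alpha$, with $\lambda_\alpha>0$ and anticommuting self-adjoint involutions $\sigma_\alpha$. We get
$$L^2=\sum_\alpha\big(-\partial_\alpha^2+\lambda_\alpha^2w_\alpha^2+\lambda_\alpha c(e_\alpha)\sigma_\alpha\big).$$
The $c(e_\alpha)\sigma_\alpha$ are commuting involutions. Their joint eigenspaces have equal dimensions, because $c(e_\alpha)$ reverses only the $\alpha$-th sign. The kernel is a Gaussian times the joint $(-1)$-eigenspace, so it has dimension $2^{-k}\operatorname{rk}\mathcal K$.

(2) For odd-dimensional fibres, transversality forces $(\dim\ker D^F_y)^2\le3$. So a simple eigenvalue crosses zero transversally along $Z$, and part 1 applies.

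For even-dimensional fibres, the dimensions $d_\pm$ of the chiral kernels satisfy $2d_+d_-\le3$. If the index $d_+-d_-$ is nonzero, then $d_+d_-=0$ and the rank is constant. If the index is zero, then $d_+=d_-=1$ on $Z$. The restriction of $D^F$ to the small eigenspaces is then locally $\left(\begin{smallmatrix}0&\bar a\\a&0\end{smallmatrix}\right)$, where $0$ is a regular value of the complex function $a$. So $k=2$, $\ell=1$ and $v(w)^2=|da(w)|^2$, and part 1 applies.

(3) If $\operatorname{rk}E=1$, the kernel on a circle is at most one-dimensional. So in both cases transversal families are tame, by the argument in part 2. Transversality is an open condition, since $Y$ is compact and nearby kernels lie in the bundle of small eigenspaces.

On a circle, harmonic spinors are parallel. Hence every Hermitian endomorphism of $\ker D^F_y$ is the compression of $c(\alpha)$ for some $\mathfrak u(E)$-valued one-form $\alpha$. By compactness, finitely many such forms give a transversal family over $Y\times B$, where $B$ is a small ball of parameters. The sets in $Y\times B$ on which the kernel has a given dimension are then submanifolds, whose normal spaces are the Hermitian endomorphisms of the kernel. Apply Sard's theorem to their projections to $B$. It shows that almost every parameter gives a transversal family over $Y$. ∎

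**Proof of Proposition E.** Here $W=0$ and $k=\ell=1$. Extend $\mathcal L$ to a neighbourhood of $Z$ as the eigenbundle of the small eigenvalue $\lambda$. Then $\mathcal K=\mathcal S\otimes\mathcal L$ and $V|_{\mathcal K}=\lambda\sigma$. The Clifford bundle $\mathcal S$ is associated with the spin structure of $Y$, and $\sigma$ is a parallel involution anticommuting with $\gamma$ and $c(TY)$.

Put $a=|\nabla\lambda|$ and $e=\nabla\lambda/a$ on $Z$. The normal $e$ induces a spin structure on $Z$, and
$$\mathcal G_z=\big\{(a/\pi)^{1/4}\exp(-aw^2/2)\,s:\ c(e)\sigma s=-s\big\}.$$
We compute $\Pi_0L'\Pi_0$ term by term.

- The term $v'(w)$ is a scalar multiple of $\sigma$. It anticommutes with $c(e)\sigma$, so its compression is zero.
- The Gaussian is real and has norm one. So it is orthogonal to its $z$-derivatives and to its image under $w\partial_w+\frac12$.
- By the Gauss formula, the spin connections of $Y$ and $Z$ differ by terms $c(\xi)c(e)$ with $\xi\in TZ$. These also anticommute with $c(e)\sigma$.

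What remains is $\mathcal A=-\sum_i\gamma c(e_i)\nabla^Z_{e_i}$, where $\nabla^Z$ is the spin connection of $Z$ twisted by $\mathcal L$. The maps $-\gamma c(e_i)$ satisfy the Clifford relations and have the same pairwise products as the $c(e_i)$. So $\mathcal A$ is a direct sum of copies of the twisted Dirac operator of $Z$ and of its negative. Both signs occur, because $\gamma$ anticommutes with $\mathcal A$. ∎

## 7. Proof of Theorem C

Use Cartesian coordinates $(s_1,s_2)$ and polar coordinates $(r,\vartheta)$ on $\mathbb R^2$. Give $T^2=\mathbb R^2/2\pi\mathbb Z^2$ the coordinates $\theta_1,\theta_2$ and the periodic spin structure. The flat metric is a product $\Phi$-metric. Define a smooth function on $S^1$ by
$$f(\vartheta)=c_0\exp\Big(\frac{-1}{1-\cos\vartheta}\Big)\sin\Big(\frac1{1-\cos\vartheta}\Big),\qquad f(0)=0,$$
where $c_0>0$ is so small that $f^2+f'^2<1$. This function has infinitely many zeros, and all of them except $\vartheta=0$ are simple.

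Let $\phi$ be a smooth real function on $\mathbb R^2$ that equals $rf(\vartheta)$ for $r\geq1$. On the trivial line bundle take
$$\nabla^E=d+i\sum_a(\partial_{s_a}\phi)\,d\theta_a .$$
Its coefficients are independent of $r$ for $r\ge1$, so it is smooth up to the boundary. The fibre operator has eigenvalues $\pm|\mathbf k+\nabla\phi|$ for $\mathbf k\in\mathbb Z^2$, and $|\nabla\phi|^2=f^2+f'^2$. It is therefore invertible exactly when $\vartheta\ne0$.

Identify the spinor module with $\Lambda^*\mathbb C^2$ so that $c(ds_a)=\varepsilon_a-\varepsilon_a^*$ and $ic(d\theta_a)=\varepsilon_a+\varepsilon_a^*$, where $\varepsilon_a=ds_a\wedge$. On spinors independent of $\theta_1$ and $\theta_2$, the operator $D^\Phi$ is then Witten's operator on $\mathbb R^2$:
$$d_\phi+d_\phi^*,\qquad d_\phi=e^{-\phi}\,d\,e^{\phi}.$$
Let $\mathcal H$ be the space of $L^2$ one-forms annihilated by $d_\phi$ and $d_\phi^*$. Since $\iota_{0p}$ is injective, it suffices to show that $\dim\mathcal H=\infty$.

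Choose consecutive components $U_1^-,U_1^+,U_2^-,U_2^+,\dots$ of $\{f\ne0\}$, accumulating at $0$, with $\pm f>0$ on $U_i^\pm$. Choose $g_i^\pm\in C^\infty(S^1,\mathbb R)$ equal to $1$ near $\overline{U_i^\pm}$ and equal to $0$ beyond the two adjacent arcs, with derivative compactly supported in those two open arcs. Let $\zeta(r)$ vanish near $0$ and equal $1$ for $r\geq1$. Put
$$\omega_i=e^{-\phi}\,d(\zeta g_i^-),\qquad\eta_j=e^{\phi}*d(\zeta g_j^+).$$
The form $dg_i^-$ has compact support in $\{f>0\}$, and $dg_j^+$ has compact support in $\{f<0\}$. So $\omega_i$ and $\eta_j$ decay exponentially. They satisfy $d_\phi\omega_i=0$ and $d_\phi^*\eta_j=0$. By Stokes' theorem,
$$\langle\omega_i,\eta_j\rangle_{L^2}=-\int_{S^1}g_i^-\,dg_j^+=\pm(\delta_{i,j}-\delta_{i,j+1}).\tag{19}$$

Consider the orthogonal decomposition
$$L^2\Lambda^1=\mathcal H\oplus\overline{d_\phi C_c^\infty(\Lambda^0)}\oplus\overline{d_\phi^*C_c^\infty(\Lambda^2)}.$$
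The forms $\omega_i$ have no third component, and the forms $\eta_j$ have no second component. So their projections to $\mathcal H$ also have the pairings (19). That matrix is triangular with nonzero diagonal, so it has infinite rank. Hence $\dim\mathcal H=\infty$. ∎

## References

[An] N. Anghel, *Generic vanishing for harmonic spinors of twisted Dirac operators*, Proc. Amer. Math. Soc. 124 (1996).

[BB] C. Bär, W. Ballmann, *Boundary value problems for elliptic differential operators of first order*, arXiv:1101.1196.

[BC] J.-M. Bismut, J. Cheeger, *η-invariants and their adiabatic limits*, J. Amer. Math. Soc. 2 (1989), 33–70.

[BL] J.-M. Bismut, G. Lebeau, *Complex immersions and Quillen metrics*, Publ. Math. IHÉS 74 (1991).

[FHN] L. Foscolo, M. Haskins, J. Nordström, *Complete noncompact G₂-manifolds with ALC asymptotics*, arXiv:2604.14704.

[GK] I. Gohberg, M. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators*, Amer. Math. Soc., 1969.

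[HHM] T. Hausel, E. Hunsicker, R. Mazzeo, *Hodge cohomology of gravitational instantons*, arXiv:math/0207169.

[JR] R. Jackiw, C. Rebbi, *Solitons with fermion number 1/2*, Phys. Rev. D 13 (1976).

[Ko] C. Kottke, *A Callias-type index theorem with degenerate potentials*, arXiv:1210.3275.

[KR] C. Kottke, F. Rochon, *Low energy limit for the resolvent of some fibered boundary operators*, arXiv:2009.10108.

[LM] R. Lockhart, R. McOwen, *Elliptic differential operators on noncompact manifolds*, Ann. Scuola Norm. Sup. Pisa 12 (1985), 409–447.

[LMP] E. Leichtnam, R. Mazzeo, P. Piazza, *The index of Dirac operators on manifolds with fibered boundaries*, arXiv:math/0609614.

[Ma] M. Maridakis, *A localization theorem for Dirac operators*, arXiv:2110.11654.

[Mo] S. Moroianu, *Fibered cusp versus d-index theory*, arXiv:math/0610723.

[PR] I. Prokhorenkov, K. Richardson, *Perturbations of Dirac operators*, arXiv:math/0307251.

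[Va] B. Vaillant, *Index and spectral theory for manifolds with generalized fibred cusps*, arXiv:math/0102072.

[Wi] E. Witten, *Supersymmetry and Morse theory*, J. Differential Geom. 17 (1982), 661–692.

[Wn] A. Wittmann, *Analytical index and η̃-forms for Dirac operators with 1-dimensional kernel over a hypersurface*, arXiv:1503.02002.
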